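\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
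\newcommand{\wto}{\stackrel{w}{\to}}

\title[Multipliers and spectral exactness]{Multipliers and spectral exactness for\\ Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 47A12, 47A58, 34L40}
\keywords{Essential numerical range, linear operator pencil, spectral pollution, domain truncation, Schr\"odinger operator, Molchanov criterion}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the multiplier method of B\"ogli and Marletta to exclude spectral pollution for $T=-\Delta+V$ in $L^2(\R^d)$. It applies to complex potentials with real part bounded below and, more generally, whenever a G\aa rding inequality holds after multiplication by a bounded function. Theorem~\ref{thm.main} shows that the following are equivalent: some such function $B$ makes the essential numerical range of $BT$ empty; $T$ has compact resolvent; all Dirichlet truncations converge in the norm resolvent sense; the spectrum is discrete and no truncation pollutes; $V$ satisfies a condition of Molchanov type involving local $H^{-1}$ norms. Neither smoothness of $V$ nor growth of $|V|$ is assumed. Theorem~\ref{thm.sharp} shows that the half-plane containing the values of $V$ cannot be replaced by any wider sector.
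\end{abstract}

\maketitle

\section{Introduction}

The most direct way to compute the eigenvalues of a Schr\"odinger operator $T=-\Delta+V$ in $L^2(\R^d)$ is to impose Dirichlet conditions on larger and larger bounded domains. This procedure is \emph{spectrally exact} if the resulting eigenvalues approximate every point of $\sigma(T)$ and accumulate nowhere else. For real potentials that are bounded below, the min-max principle shows that a compact resolvent is enough, and Molchanov's criterion \cite{Mol,MS} says exactly when the resolvent is compact. For general complex potentials neither tool is available.

B\"ogli and Marletta \cite{BM} approached the problem by passing to the pencil $\lm\mapsto BT-\lm B$, where $B$ is a bounded and boundedly invertible function. This does not change the truncated eigenvalues, and it confines spectral pollution to
\[
W_e(BT,B):=\{\lm\in\C:\,0\in W_e(BT-\lm B)\}.
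\]
Here $W_e(A)$ is the essential numerical range \cite{BMT}, the set of limits of $\langle Au_n,u_n\rangle$ with $u_n\in\dom(A)$, $\|u_n\|=1$ and $u_n\wto0$. Their result for diverging potentials \cite[Theorem~4.5, Remark~4.7]{BM} concerns $d=1$. It assumes that $|V(x)|\to\infty$ and that, near $\pm\infty$,
\begin{equation}\label{eq.sector}
V(x)\in\e^{\I\varphi_\pm}\cS_\theta,\qquad \cS_\theta:=\{z\in\C:\,|\arg z|\le\theta\},\quad |\varphi_\pm|<\tfrac\pi2,
\end{equation}
with $\theta<\pi/2$. An explicit $B$ then gives $W_e(BT)=W_e(BT,B)=\emptyset$, and interval truncation is spectrally exact.

In $\R^d$, B\"ogli, Siegl and Tretter \cite{BST} proved norm resolvent convergence when the main part of $V$ diverges and either lies in a sector of opening less than $\pi$ or is accretive and satisfies a gradient bound. Semor\'adov\'a and Siegl \cite{SS} weakened the gradient bound to $|\nabla V|\le\delta|V|^{3/2}+C$ with $\delta$ small. Sufficient conditions for a compact resolvent, again involving derivatives of $V$, can be found in \cite{AH,HN,KRRS}. On the half-line, Tumanov \cite{T1} extended Molchanov's criterion to sectors of opening less than $\pi$, and he constructed a purely imaginary $V$ with $|V|\to\infty$ and non-compact resolvent. In \cite{T2} he showed that a compact resolvent always forces the mean oscillation of a primitive of $V$ to diverge, and he proved the converse under a hypothesis which makes the operator sectorial with opening less than $\pi$. These works do not decide which accretive potentials give a compact resolvent, nor whether a compact resolvent makes truncation reliable.

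We answer both questions in every dimension. Let $\lm_1(\omega)$ be the lowest Dirichlet eigenvalue of $-\Delta$ on a non-empty bounded open set $\omega$, and put
\[
\|V\|_{H^{-1}(\omega)}:=\sup\Big\{\Big|\int V\phi\,\Big|:\ \phi\in H^1_0(\omega),\ \|\nabla\phi\|\le1\Big\}.
\]
The relevant condition is
\begin{equation}\tag{M}\label{M}
\lm_1(\omega)+\|V\|_{H^{-1}(\omega)}\longrightarrow\infty\quad\text{as}\quad\dist(0,\omega)\to\infty.
\end{equation}
Our main result, Theorem~\ref{thm.main}, applies to all potentials that have an \emph{admissible multiplier} (Definition~\ref{def.adm}). This includes all $V$ with $\re V$ bounded below, and \eqref{eq.sector} with $\theta=\pi/2$. For these potentials \eqref{M} is equivalent to the existence of an admissible $B$ with $W_e(BT)=W_e(BT,B)=\emptyset$. It is also equivalent to compactness of the resolvent, to norm resolvent convergence of all truncations, and to discreteness of the spectrum together with absence of pollution. For $d=1$ the necessity of \eqref{M} for a compact resolvent is Tumanov's result \cite[Theorem~1]{T2}.

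Two further results complete the picture. If the resolvent is not compact and $\re V\ge0$, multipliers still find the distance from the origin to the essential spectrum and the spurious eigenvalues, up to a factor depending only on $d$ (Theorem~\ref{thm.quant}). On the other hand, for every $\theta>\pi/2$ there is a diverging potential satisfying \eqref{eq.sector} for which the resolvent is compact and truncation pollutes (Theorem~\ref{thm.sharp}). We consider only Dirichlet truncations of $\R^d$. The Robin conditions, other underlying domains, stronger local singularities and convergence rates treated in \cite{BST,SS} are not covered.

Section~\ref{sec.def} constructs the multiplier. The multipliers in \cite{AH,BM,KRRS} are given by formulae, whereas ours comes from the Hahn--Banach theorem. The argument uses convexity in a density and a current, a device familiar from \cite{BB,DV}. It also uses a representation of $V$ as a divergence plus a remainder, together with Hardy's inequality for a superharmonic function, in the spirit of Maz'ya and Verbitsky \cite{MV}. Section~\ref{sec.approx} constructs spurious eigenvalues when \eqref{M} fails and proves the equivalences. Section~\ref{sec.appl} contains applications and the counterexample.

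The following conventions are in force. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $H^1_c$ for the compactly supported functions in $H^1(\R^d)$. Functions on subsets of $\R^d$ are extended by zero where necessary. The essential spectrum $\sigma_e(T)$ is defined by singular sequences, as in \cite{BM}. Cubes are open and parallel to the axes, $sQ$ is the concentric dilate of $Q$, and $Q_0:=(-\frac12,\frac12)^d$. We always assume
\[
V\in L^p_\loc(\R^d),\qquad p=1\ \ (d=1),\qquad 1<p<\infty\ \ (d=2),\qquad p=d/2\ \ (d\ge3).
\]
By Sobolev's inequality, on every cube $Q$,
\begin{equation}\label{eq.sob}
\int_Q|g||u|^2\le C_Q\|g\|_{L^p(Q)}\|u\|_{H^1(Q)}^2.
\end{equation}
In particular $V$ is locally form bounded with respect to $-\Delta$ with relative bound $0$.

\section{Definitions and properties}\label{sec.def}

We first introduce the operators and the class of multipliers. We then show, without any further assumption on $V$, that \eqref{M} is equivalent to a multiplier inequality.

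\subsection{Basic properties}

Let $\tau:=-\Delta+V$ and $t(u,v):=\int(\nabla u\cdot\nabla\overline v+Vu\overline v)$. For a bounded open set $\omega$, the form $t$ on $H^1_0(\omega)$ defines an $m$-sectorial operator $T_\omega$ with compact resolvent. In $L^2(\R^d)$ we put
\[
Tu:=\tau u,\qquad\dom(T):=\{u\in L^2(\R^d)\cap H^1_\loc(\R^d):\,\tau u\in L^2(\R^d)\}.
\]
An \emph{exhaustion} is an increasing sequence of bounded connected open sets $\Omega_n$ with union $\R^d$. A point $\lm\notin\sigma(T)$ is a \emph{spurious eigenvalue} if, for some exhaustion, it is a limit of points $\lm_n\in\sigma(T_{\Omega_n})$. For a locally Lipschitz function $B$ and $u\in H^1_c$ let
\[
t_B[u]:=t(u,\overline Bu)=\int\big(B|\nabla u|^2+\overline u\,\nabla B\cdot\nabla u+BV|u|^2\big).
\]

\begin{Definition}[Admissible multipliers]\label{def.adm}
A bounded, locally Lipschitz function $B:\R^d\to\C$ with $\inf\re B>0$ is an \emph{admissible multiplier} if there are $c>0$ and a locally bounded real function $w$, bounded below, such that
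\begin{equation}\label{eq.garding}
\re t_B[u]\ge c\big(\|\nabla u\|^2+\|u\nabla B\|^2\big)+\int w|u|^2,\qquad u\in H^1_c.
\end{equation}
It is \emph{confining} if $w$ can be chosen so that $w(x)\to\infty$ as $|x|\to\infty$.
\end{Definition}

\begin{Remark}\label{rem.adm}
By Young's inequality, \eqref{eq.garding} holds with constant $w$ if
\[
\re(BV)\ge(1+\delta)\frac{|\nabla B|^2}{4\re B}-C
\]
for some $\delta,C>0$. This gives admissible multipliers in the following cases.
\begin{enumerate}[i)]
\item If $\re V$ is bounded below, take $B=1$.
\item If $\re(\e^{-\I\varphi}V)$ is bounded below for a real Lipschitz function $\varphi$ with $\sup|\varphi|<\pi/2$, take $B=\e^{-\I\varphi}$.
\item If $V=|V|\e^{\I\vartheta}$, where $\vartheta$ is locally Lipschitz, $\sup|\vartheta|<\pi$ and $|\nabla\vartheta|^2\le k|V|\cos^2(\vartheta/2)+C$ with $k<16$, take $B=\e^{-\I\vartheta/2}$.
\end{enumerate}
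Adding a compactly supported $L^p$ function to $V$ does not affect admissibility.
\end{Remark}

\begin{Proposition}\label{prop.basic}
Let $B$ be admissible, with $c$ and $w$ as in \eqref{eq.garding}.
\begin{enumerate}[\rm i)]
\item For $u\in\dom(T)$ and for $u\in\dom(T_\omega)$,
\begin{equation}\label{eq.apriori}
c\|\nabla u\|^2+\int w|u|^2\le\re\langle B\tau u,u\rangle.
\end{equation}
\item Let $\mu>0$ satisfy $\inf(w+\mu\re B)>0$. Then $R:=(T+\mu)^{-1}$ and $R_\omega:=(T_\omega+\mu)^{-1}1_\omega$ are bounded operators in $L^2(\R^d)$, and
\begin{equation}\label{eq.H1}
\|u\|_{H^1}^2\le C\|f\|\|u\|\qquad\text{for } u=Rf\text{ and for }u=R_\omega f,
\end{equation}
with $C$ independent of $\omega$. If $(\Omega_n)$ is an exhaustion and $f_n\wto f$ in $L^2$, then $R_{\Omega_n}f_n\wto Rf$ in $H^1$.
\item The set $W_e(BT,B)$ contains $\sigma_e(T)$ and all spurious eigenvalues.
\end{enumerate}
\end{Proposition}

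\begin{proof}
i) For $T_\omega$ the right hand side equals $\re t_B[u]$. Let $u\in\dom(T)$ and $\chi:=\chi_0(\cdot/L)$, where $L\ge1$ and $\chi_0\in C_0^\infty(\R^d;[0,1])$ equals $1$ near $0$. The product rule gives
\begin{align*}
t_B[\chi u]={}&\langle B\chi^2Tu,u\rangle+\int B|u|^2|\nabla\chi|^2\\
&+\int\nabla\chi\cdot\big(\chi|u|^2\nabla B-2\I B\im(\overline u\,\nabla(\chi u))\big).
\end{align*}
With $X_L^2:=\|\nabla(\chi u)\|^2+\|\chi u\nabla B\|^2$ we obtain
\[
cX_L^2+\int w\chi^2|u|^2\le\re\langle B\chi^2Tu,u\rangle+CL^{-1}\|u\|(\|u\|+X_L).
\]
Hence $X_L$ stays bounded as $L\to\infty$, and Fatou's lemma yields \eqref{eq.apriori}.

ii) By i), $\|u\|^2_{H^1}\le C\|(\tau+\mu)u\|\|u\|$ on both domains. So $T+\mu$ is injective, and $T_\omega+\mu$ is invertible because $T_\omega$ has compact resolvent. The sequence $R_{\Omega_n}f_n$ is bounded in $H^1$, and each of its weak limit points solves $(\tau+\mu)u=f$ in $\R^d$. This proves that $T+\mu$ is surjective and identifies the limit.

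iii) The statement on $\sigma_e(T)$ follows from the definitions. For spurious eigenvalues we follow \cite[Theorem~3.5]{BM}. Let $T_{\Omega_n}u_n=\lm_nu_n$, $\|u_n\|=1$ and $\lm_n\to\lm\notin\sigma(T)$. By i), $(u_n)$ is bounded in $H^1$. Its weak limit points lie in $\ker(T-\lm)$, so $u_n\wto0$. Moreover $t_B[u_n]-\lm\langle Bu_n,u_n\rangle\to0$. Fix $n$ and a ball $U\supset\overline{\Omega_n}$. We approximate $u_n$ in $H^1_0(U)$ by elements of $\dom(T_U)$ and multiply these by a function in $C_0^\infty(U)$ which equals $1$ on $\Omega_n$. The products lie in $\dom(T)$, and $t_B$ is continuous on $H^1_0(U)$. Therefore $0\in W_e(BT-\lm B)$.
\end{proof}

If $d=1$ and $V\in L^2_\loc(\R)$ has an admissible multiplier, then $\dom(T)\subset H^1\cap H^2_\loc$. Cutting off and mollifying shows that $C_0^\infty(\R)$ is a core of $T$, so $T$ is the operator considered in \cite{BM}.

\subsection{Equivalent characterisations of condition \eqref{M}}

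The next definition describes cubes in which $V$ is a small perturbation once a small set has been removed. It involves a constant $\eps=\eps(d)>0$, which is fixed directly afterwards.

\begin{Definition}[Transparent cubes]\label{def.tr}
The cube $Q_0$ is \emph{transparent} for $V$ if there are an open set $\omega\subseteq Q_0$ and a Lipschitz function $\zeta:\overline{Q_0}\to[0,1]$, vanishing on $Q_0\setminus\omega$, such that
\begin{gather}
\|1-\zeta\|_{H^1(Q_0)}\le\eps,\label{eq.tr1}\\
\|V\|_{H^{-1}(\omega)}\le\eps,\qquad\Big|\int V|\phi|^2\Big|\le\eps\|\nabla\phi\|^2\quad\text{for all }\phi\in H^1_0(\omega).\label{eq.tr2}
\end{gather}
The cube $x+rQ_0$ is transparent if $Q_0$ is transparent for $r^2V(x+r\,\cdot)$. We call $r>0$ a \emph{transparent scale} if there are transparent cubes of side $r$ arbitrarily far from the origin.
\end{Definition}

Let $E:=d\pi^2=\lm_1(Q_0)$. Using $\zeta$ times the ground state of $sQ_0$ as a test function, we see that \eqref{eq.tr1} with $\eps$ small implies
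\begin{equation}\label{eq.lm1}
Es^{-2}\le\lm_1(\omega\cap sQ_0)\le Es^{-2}+\tfrac12,\qquad\tfrac12\le s\le1.
\end{equation}
We fix $\eps$ so small that this implication holds and that $2\eps(8E+3)<1$.

The following alternative is the key step of the paper.

\begin{Lemma}\label{lem.alt}
There is $\kappa=\kappa(d)>0$ with the following property. If a cube $Q$ of side $r$ is not transparent, then there exists $\beta\in C_0^\infty(2Q)$ with $|\beta|\le1$ and
\begin{equation}\label{eq.local}
\int_{2Q}\Big(|\nabla u|^2+\big(\re(\beta V)-|\nabla\beta|^2\big)|u|^2\Big)\ge\frac{\kappa}{r^2}\int_Q|u|^2,\qquad u\in H^1(2Q).
\end{equation}
\end{Lemma}

\begin{proof}
By scaling we may take $Q=Q_0$. Let $\mathcal C$ be the convex cone of pairs $(\varrho,j)$ with $\varrho\in C^\infty(\overline Q;(0,\infty))$ and $j\in C^\infty(\overline Q;\C^d)$. For a small constant $k=k(d)\in(0,1)$, chosen below, put
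\[
\mathcal E(\varrho,j):=\int_Q\Big(\frac{|\nabla\varrho|^2+|j|^2}{4\varrho}-k\varrho\Big),\qquad L(\varrho,j):=V\varrho-\dv j\in L^1(Q).
\]
The functional $\mathcal E$ is convex and positively homogeneous of degree one, and $L$ is real-linear.

\emph{Step 1: if $\mathcal E+\|L\|_{L^1}<0$ somewhere on $\mathcal C$, then $Q$ is transparent.}
Normalise such a pair by $\int_Q\varrho=1$. For every $\widetilde V\in C^\infty(\overline Q)$ close enough to $V$ in $L^p(Q)$,
\begin{equation}\label{eq.small}
\int_Q\frac{|\nabla\varrho|^2+|j|^2}{4\varrho}+\int_Q|\widetilde V\varrho-\dv j|<k.
\end{equation}
By \eqref{eq.sob} we may also assume that $V-\widetilde V$ satisfies \eqref{eq.tr2} on all of $Q$ with $\eps/2$ in place of $\eps$. The function $v:=\sqrt\varrho$ has $\|v\|=1$ and $\|\nabla v\|^2<k$, so Poincar\'e's inequality gives $\|1-v\|_{H^1(Q)}\le C\sqrt k$. Write
\[
\widetilde V=\dv A+Z,\qquad A:=\frac j\varrho,\qquad Z:=\frac{\widetilde V\varrho-\dv j}{\varrho}+\frac{j\cdot\nabla\varrho}{\varrho^2}.
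\]
Let $G:=\{x\in Q:\,v(x)>\frac12\}$ and $\nu:=1_G(|A|^2+|Z|)$. The function $\nu$ is bounded. Since $1/\varrho<4$ on $G$, \eqref{eq.small} implies $\int\nu\le24k$.

Let $P\in H^1_0(2Q)$ solve $-\Delta P=\nu$. Then $P\ge0$ and $P\in C^1(2Q)$. Put $a:=\sqrt k$ and
\[
\omega:=\{x\in G:\,P(x)<a\},\qquad\zeta:=1-\min\big\{1,\max\{2|1-v|,\,P/a\}\big\}.
\]
Then $\zeta$ is Lipschitz on $\overline Q$ and vanishes on $Q\setminus\omega$. Testing the equation for $P$ with $\min\{P,a\}$ gives $\|\nabla\min\{P/a,1\}\|^2\le24k/a$. Consequently $\|1-\zeta\|_{H^1(Q)}\le Ck^{1/4}$.

Now let $\phi\in C_0^\infty(\omega)$. Testing with $|\phi|^2/(P+a)$ gives
\[
\int\frac{\nu|\phi|^2}{P+a}\le\int\Big(\frac{2|\phi||\nabla\phi||\nabla P|}{P+a}-\frac{|\phi|^2|\nabla P|^2}{(P+a)^2}\Big)\le\|\nabla\phi\|^2,
\]
hence $\int\nu|\phi|^2\le2a\|\nabla\phi\|^2$. Integration by parts now yields
\begin{align*}
\Big|\int\widetilde V|\phi|^2\Big|&\le2\|A\phi\|\|\nabla\phi\|+\int\nu|\phi|^2\le Ck^{1/4}\|\nabla\phi\|^2,\\
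\Big|\int\widetilde V\phi\,\Big|&\le\Big(\int\nu\Big)^{1/2}\Big(\|\nabla\phi\|+\Big(\int\nu|\phi|^2\Big)^{1/2}\Big)\le Ck^{1/2}\|\nabla\phi\|.
\end{align*}
All constants depend only on $d$. We fix $k$ so small that \eqref{eq.tr1} and \eqref{eq.tr2} follow.

\emph{Step 2: duality.}
Since $Q$ is not transparent, Step~1 shows that $\mathcal E+\|L\|_{L^1}\ge0$ on $\mathcal C$. Therefore
\[
N(g):=\inf_{(\varrho,j)\in\mathcal C}\big(\mathcal E(\varrho,j)+\|g+L(\varrho,j)\|_{L^1}\big),\qquad g\in L^1(Q),
\]
is sublinear and satisfies $|N(g)|\le\|g\|_{L^1}$. By the Hahn--Banach theorem there is $b\in L^\infty(Q)$ with $|b|\le1$ and $\re\int bg\le N(g)$ for all $g$. The choice $g=-L(\varrho,j)$ gives
\begin{equation}\label{eq.dual}
\mathcal E(\varrho,j)+\re\int_Qb\,(V\varrho-\dv j)\ge0,\qquad(\varrho,j)\in\mathcal C.
\end{equation}
Taking $\varrho=1$ and replacing $j$ by its complex multiples, we find $|\int_Qb\dv j|\le C\|j\|_{L^2(Q)}$. Thus $b$, extended by zero, belongs to $H^1(\R^d)$. We integrate by parts in \eqref{eq.dual} and let $j\to-2\varrho\overline{\nabla b}$ in $L^2(Q)$. Then we put $\varrho=|u|^2+\delta$ with $u\in C^\infty(\R^d)$, use $|\nabla\varrho|^2\le4\varrho|\nabla u|^2$, and let $\delta\to0$. The result is
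\begin{equation}\label{eq.rough}
\int_{\R^d}\Big(1_Q|\nabla u|^2+\big(\re(bV)-|\nabla b|^2-k1_Q\big)|u|^2\Big)\ge0.
\end{equation}

\emph{Step 3: smoothing.}
Let $g_h$ denote the convolution of $g$ with a standard mollifier of radius $h<\frac12$. Apply \eqref{eq.rough} to the translates of $u$ and average against the mollifier. Since $(1_Q)_h\le1_{2Q}$ and $|\nabla b_h|^2\le(|\nabla b|^2)_h$, we obtain
\[
\int_{2Q}\Big(|\nabla u|^2+\big(\re(b_hV)-|\nabla b_h|^2\big)|u|^2\Big)\ge k\int_Q|u|^2-\int_{2Q}q_h|u|^2,
\]
where $q_h:=|(bV)_h-b_hV|+k|(1_Q)_h-1_Q|\to0$ in $L^p(2Q)$. By \eqref{eq.sob} and Poincar\'e's inequality, the last integral is at most $\int_{2Q}|\nabla u|^2+\frac k2\int_Q|u|^2$ if $h$ is small. Dividing by $2$ gives \eqref{eq.local} for smooth $u$, with $\beta:=b_h/2$ and $\kappa:=k/4$. The general case follows by density.
\end{proof}

Below we use a normalised ground state $\eta\ge0$ of the Dirichlet Laplacian on a bounded open set $\omega$. It satisfies
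\begin{equation}\label{eq.ground}
\|\eta\|_\infty\le C_d\,\lm_1(\omega)^{d/4},\qquad\|\nabla(\eta\phi)\|^2=\lm_1(\omega)\|\eta\phi\|^2+\|\eta\nabla\phi\|^2
\end{equation}
for $\phi\in C_0^\infty(\R^d)$. The first relation follows from domination by the free heat kernel at time $1/\lm_1(\omega)$. The second follows by testing the eigenvalue equation with $\eta|\phi|^2$.

\begin{Theorem}\label{thm.M}
For every potential $V$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item condition \eqref{M} holds;
\item there is no transparent scale;
\item there are $\beta\in C^\infty(\R^d)$ with $|\beta|\le1$ and a locally bounded $w\ge0$ with $w(x)\to\infty$ as $|x|\to\infty$ such that
\begin{equation}\label{eq.global}
\|\nabla u\|^2+\int\big(\re(\beta V)-|\nabla\beta|^2\big)|u|^2\ge\int w|u|^2,\qquad u\in H^1_c.
\end{equation}
\end{enumerate}
Moreover, if a given $r>0$ is not a transparent scale, then \eqref{eq.global} holds for a smooth $\beta_r$ with $|\beta_r|\le1$ and a bounded $w_r\ge0$ which equals $2^{-d}\kappa r^{-2}$ outside a compact set.
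\end{Theorem}

\begin{proof}
We begin with the last statement. Tile $\R^d$ by cubes of side $r$. Discard the finitely many tiles $Q$ which are transparent or for which $2Q$ meets $\{|x|\le1/r\}$. For the remaining tiles take $\beta_Q$ from Lemma~\ref{lem.alt}, and put $\beta_r:=2^{-d}\sum_Q\beta_Q$. Each point lies in at most $2^d$ of the cubes $2Q$, so $|\beta_r|\le1$ and $|\nabla\beta_r|^2\le2^{-d}\sum_Q|\nabla\beta_Q|^2$. Summing \eqref{eq.local} gives \eqref{eq.global}, with $w_r$ equal to $2^{-d}\kappa r^{-2}$ on the closures of the remaining tiles and to $0$ elsewhere.

(ii)$\Rightarrow$(iii). Let $\beta:=\sum_{m\ge1}2^{-m}\beta_{2^{-m}}$ and $w:=\sum_{m\ge1}2^{-m}w_{2^{-m}}$. Both sums are locally finite, and $w\to\infty$. Inequality \eqref{eq.global} is preserved because its left hand side is concave in $\beta$.

(iii)$\Rightarrow$(i). Suppose that $\lm_1(\omega)+\|V\|_{H^{-1}(\omega)}\le K$, and insert the ground state $\eta$ of $\omega$ in \eqref{eq.global}. As $\beta\eta^2\in H^1_0(\omega)$,
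\[
\inf_\omega w\le K+K\|\eta\|_\infty\big(\|\eta\nabla\beta\|+2\sqrt K\big)-\|\eta\nabla\beta\|^2.
\]
By \eqref{eq.ground} the right hand side is bounded in terms of $K$ and $d$. Hence $\omega$ meets a compact set which is independent of $\omega$.

(i)$\Rightarrow$(ii). By \eqref{eq.tr2} and \eqref{eq.lm1}, a transparent cube of side $r$ contains an open set $\omega$ with $\lm_1(\omega)\le(E+1)r^{-2}$ and $\|V\|_{H^{-1}(\omega)}\le r^{d/2-1}$.
\end{proof}

Since $|\beta|\le1$ and $|\overline u\,\nabla\beta\cdot\nabla u|\le\frac12|u\nabla\beta|^2+\frac12|\nabla u|^2$, inequality \eqref{eq.global} implies
\begin{equation}\label{eq.tbeta}
\re t_\beta[u]\ge\tfrac12\|u\nabla\beta\|^2-\tfrac52\|\nabla u\|^2+\int w|u|^2,\qquad u\in H^1_c.
\end{equation}
The form $t_B$ is linear in $B$. Adding a small multiple of \eqref{eq.tbeta} to \eqref{eq.garding} therefore proves the following.

\begin{Corollary}\label{cor.conf}
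Let $B_0$ be admissible, assume \eqref{M}, and let $\beta$ be as in Theorem~{\rm\ref{thm.M}\,(iii)}. Then $B_0+\delta\beta$ is a confining admissible multiplier for all sufficiently small $\delta>0$.
\end{Corollary}

\section{Spectral approximation}\label{sec.approx}

In this section we show that a transparent scale always produces unwanted eigenvalues. Combined with Corollary~\ref{cor.conf}, this leads to the main theorem.

\subsection{Construction of spurious eigenvalues}

No multiplier is needed for the next result.

\begin{Theorem}\label{thm.poll}
There is $C_0=C_0(d)$ with the following property. Let $r$ be a transparent scale, let $D:=\{\lm\in\C:\,|\lm|<C_0r^{-2}\}$, and let $S\subset\C$ have no accumulation point in $D$. Then there are an exhaustion $(\Omega_n)$ and $\lm_n\in\sigma(T_{\Omega_n})$ which converge to a point of $D\setminus S$.
\end{Theorem}

By scaling we may assume $r=1$. For $d\ge2$ we attach a distant cube to a large ball by a thin tube. For $d=1$ the truncation domains are intervals, and we use function theory instead.

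\begin{proof}[Proof for $d\ge2$]
We need a standard form of continuity with respect to the domain (cf.\ \cite{Dan}). Let $G_k,G$ be open subsets of a fixed ball. Assume that every compact subset of $G$ lies in $G_k$ for large $k$, and that all weak $H^1$ limit points of sequences $u_k\in H^1_0(G_k)$ lie in $H^1_0(G)$. For large $\mu$ the form $t+\mu$ is coercive on the ball. By Rellich's theorem, $f_k\wto f$ then implies $R_{G_k}f_k\to R_Gf$ in $L^2$. Hence $R_{G_k}\to R_G$ in norm, and every eigenvalue of $T_G$ is a limit of eigenvalues of $T_{G_k}$. To check the second assumption we use that $u\in H^1(\R^d)$ belongs to $H^1_0(G)$ if and only if its quasi-continuous representative vanishes quasi-everywhere outside $G$ \cite[Theorem~9.1.3]{AdH}.

Let $Q$ be a transparent unit cube with associated set $\omega$. For $\frac12\le s\le1$ let $A_s$ be the Dirichlet Laplacian on $\omega_s:=\omega\cap sQ$. Its first eigenvalue satisfies \eqref{eq.lm1}, and its second is at least $(E+3\pi^2)s^{-2}$ by domain monotonicity. On the circle $|z-Es^{-2}|=1$ we thus have $\dist(z,\sigma(A_s))\ge\frac12$ and
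\[
\|(I-zA_s^{-1})^{-1}\|\le1+2|z|\le8E+3.
\]
By \eqref{eq.tr2}, the form of $A_s^{-1/2}VA_s^{-1/2}$ defines an operator of norm at most $2\eps$. By our choice of $\eps$, the circle lies in the resolvent set of the form sum $A_s+\gamma V$ for all $\gamma\in[0,1]$. The rank of the Riesz projection does not depend on $\gamma$, so $T_{\omega_s}$ has exactly one eigenvalue $z(s)$ with $|z(s)-Es^{-2}|<1$.

The function $s\mapsto z(s)$ is continuous. Indeed, if $s_k\to s$, then a weak limit of functions in $H^1_0(\omega_{s_k})$ lies in $H^1_0(\omega)\cap H^1_0(sQ)=H^1_0(\omega_s)$, and the first paragraph applies.

Put $C_0:=4E+2$. As $S\cap D$ is countable, there is $x_0\in(E+1,4E-1)$ such that the segment $\Lambda:=x_0+\I[-1,1]\subset D$ does not meet $S$. By the intermediate value theorem, $z(s)\in\Lambda$ for some $s$. Restricting the eigenfunction to a component of $\omega_s$, we conclude that every transparent unit cube contains a connected open set $\omega'$ with $\sigma(T_{\omega'})\cap\Lambda\ne\emptyset$.

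Suppose that $\Omega_{n-1}$ has been constructed, starting from $\Omega_0:=\emptyset$. Choose an open ball $U$ containing $\Omega_{n-1}$ and $\{|x|\le n\}$, and a set $\omega'$ as above whose closure does not meet $\overline U$. Let $\Gamma$ be a shortest segment from $\overline U$ to $\overline{\omega'}$, and put
\[
G:=U\cup\omega',\qquad G_k:=G\cup\{x:\,\dist(x,\Gamma)<1/k\}.
\]
The sets $G_k$ are connected and decreasing. A function in $\bigcap_kH^1_0(G_k)$ vanishes quasi-everywhere outside $G\cup\Gamma$. As $\Gamma$ has measure zero, it also vanishes on the open set $\R^d\setminus\overline G$, which contains all of $\Gamma$ except the endpoints. Points have capacity zero for $d\ge2$, so the function lies in $H^1_0(G)$. Thus, for large $k$, the operator $T_{G_k}$ has an eigenvalue within $1/n$ of $\Lambda$, and we take $\Omega_n:=G_k$. A subsequence of these eigenvalues converges to a point of $\Lambda$.
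\end{proof}

\begin{proof}[Proof for $d=1$]
Here \eqref{eq.tr1} forces $\zeta>0$, so $\omega$ is the whole interval. After a reflection if necessary, there are intervals $I_n=[x_n,x_n+1]$, with $0<x_n\to\infty$, on whose interiors \eqref{eq.tr2} holds. Note that $\eps<\frac18$.

\emph{Step 1: the argument of a solution.}
Let $J\subseteq I_n$ be an interval of length $h$ with $|\lm|h^2\le\frac18$. For $\phi\in H^1_0(J)$ we have $\|\phi\|_\infty\le\frac12h^{1/2}\|\phi'\|$, and hence
\[
\Big|\int(V-\lm)|\phi|^2\Big|\le\tfrac14\|\phi'\|^2,\qquad\Big|\int(V-\lm)\phi\,\Big|\le\tfrac14h^{-1/2}\|\phi'\|.
\]
The Lax--Milgram theorem provides a solution $y\in1+H^1_0(J)$ of $\tau y=\lm y$ with $\|y'\|\le\frac13h^{-1/2}$. Then $|y-1|\le\frac16$ and $\re y^{-2}\ge\frac12$. Every solution on $J$ has the form
\begin{equation}\label{eq.rep}
y\,(a+bz),\qquad z(x):=\int_{\inf J}^xy^{-2},\quad a,b\in\C.
\end{equation}
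Since $\re z$ is strictly increasing, the curve $z+a/b$ (for $b\ne0$) meets the imaginary axis at most once. So the argument of a solution without zeros changes by at most $3\pi$ between any two points of $J$. Subdividing $I_n$, we see that the argument of a zero-free solution on $I_n$ changes by at most $3\pi(1+3|\lm|^{1/2})$.

\emph{Step 2: solutions for different parameters are not proportional.}
We claim that there is an absolute constant $\delta>0$ with the following property. Let $|\mu_0|,|\mu_1|\le\frac18$ and $|\mu_1-\mu_0|\ge\frac18$, and let $u,v$ be zero-free solutions of $\tau u=\mu_0u$ and $\tau v=\mu_1v$ on $I_n$. Then
\begin{equation}\label{eq.sep}
\max_{\xi\in I_n}\Big|\frac{v(\xi)u(x_n)}{u(\xi)v(x_n)}-1\Big|\ge\delta.
\end{equation}
If not, we translate to $[0,1]$ and take a sequence of potentials, parameters and solutions $u_k,v_k$ for which the maximum tends to $0$. Normalise the solutions by $|a|+|b|=1$ in \eqref{eq.rep}, with $J=[0,1]$. They are then bounded in $H^1(0,1)$, and their maxima are bounded away from zero because $\re z(1)\ge\frac12$. Along a subsequence they converge uniformly, and weakly in $H^1$, to $u\ne0$ and $v=\gamma u$ with $\gamma\neq0$. Hence $u_k'v_k-u_kv_k'\wto0$ in $L^2$. But the derivative of this Wronskian is $(\mu_1-\mu_0)u_kv_k$, which has a non-zero uniform limit along a further subsequence. This contradiction proves the claim.

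\emph{Step 3: conclusion.}
Let $\psi_n(\cdot,\lm)$ solve $\tau\psi=\lm\psi$ with $\psi(-n)=0$ and $\psi'(-n)=1$. For $b\in I_n$, the zeros of the entire function $\psi_n(b,\cdot)$ are the eigenvalues of $T_{(-n,b)}$. Let $C_0\ge1$ and suppose that the assertion is false. Then, for each compact $K\subset D\setminus S$ and all large $n$, the function $\psi_n$ has no zero in $I_n\times K$. Otherwise a subsequence of the intervals $(-n,b_n)$ would be the required exhaustion.

Fix $\mu_0,\mu_1\notin S$ as in Step~2. Let $\xi_n$ attain the maximum in \eqref{eq.sep} for $u=\psi_n(\cdot,\mu_0)$ and $v=\psi_n(\cdot,\mu_1)$, and define
\[
g_n(\lm):=\int_{x_n}^{\xi_n}\Big(\frac{\psi_n'(x,\lm)}{\psi_n(x,\lm)}-\frac{\psi_n'(x,\mu_0)}{\psi_n(x,\mu_0)}\Big)\,\rd x.
\]
On each relatively compact open subset of $D\setminus S$, these functions are holomorphic for large $n$. They satisfy $g_n(\mu_0)=0$ and $|\e^{g_n(\mu_1)}-1|\ge\delta$. By Step~1, $|\im g_n|\le CC_0^{1/2}$ with an absolute constant $C$.

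As $D\setminus S$ is connected, a subsequence converges locally uniformly there to a holomorphic function $g$. Its imaginary part is bounded, so the singularities at the points of $S$ are removable. The gradient estimate for $\im g$ in the disc $D$ of radius $C_0$ gives $|g'(\lm)|\le C'C_0^{-1/2}$ for $|\lm|\le\frac18$. Hence $|g(\mu_1)|\le C'C_0^{-1/2}$. For large $C_0$ this contradicts $|\e^{g(\mu_1)}-1|\ge\delta$.
\end{proof}

\subsection{Spectral exactness}

We can now prove the main result.

\begin{Theorem}\label{thm.main}
Assume that $V$ has an admissible multiplier; this holds, for instance, if $\re V$ is bounded below. Let $R$ and $R_\omega$ be as in Proposition~{\rm\ref{prop.basic}}. Then the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $V$ satisfies \eqref{M};
\item there is an admissible multiplier $B$ with $W_e(BT)=W_e(BT,B)=\emptyset$;
\item $T$ has compact resolvent;
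\item $\|R_{\Omega_n}-R\|\to0$ for every exhaustion $(\Omega_n)$;
\item $\sigma(T)$ has no finite accumulation point and there is no spurious eigenvalue.
\end{enumerate}
If these conditions hold, then every exhaustion is spectrally exact, and the eigenvalues converge with their algebraic multiplicities.
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b),(d). Let $B$ be the confining multiplier from Corollary~\ref{cor.conf}, with weight $w$. By Rellich's theorem, a sequence on which $\|u\|_{H^1}^2+\int w|u|^2$ is bounded is precompact in $L^2$. So, by \eqref{eq.apriori}, $\langle BTu_n,u_n\rangle$ cannot be bounded if $\|u_n\|=1$ and $u_n\wto0$. Since $B$ is bounded, both sets in (b) are empty.

Now let $f_n\wto f$. By \eqref{eq.apriori} and \eqref{eq.H1}, the sequences $R_{\Omega_n}f_n$ and $Rf_n$ are precompact in $L^2$. Both converge weakly to $Rf$, so their difference tends to $0$ in norm. This proves (d).

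(b)$\Rightarrow$(c). Let $f_n\wto0$ and $u_n:=Rf_n$. If $\|u_n\|$ were bounded away from zero on a subsequence, then $\langle BTu_n,u_n\rangle/\|u_n\|^2$ would have a limit point, which would lie in $W_e(BT)$. Hence $u_n\to0$, and $R$ is compact.

(c)$\Rightarrow$(a). Suppose that $\lm_1(\omega_n)+\|V\|_{H^{-1}(\omega_n)}\le K$ and $\dist(0,\omega_n)\to\infty$. The ground states $\eta_n$ of $\omega_n$ tend weakly to $0$. By \eqref{eq.ground},
\[
|t(\phi,\eta_n)|\le\sqrt K\|\nabla\phi\|+K\|\nabla(\eta_n\phi)\|\le C\|\phi\|_{H^1}
\]
with $C$ independent of $n$. This holds for $\phi\in C_0^\infty(\R^d)$ and, by density, for $\phi\in H^1(\R^d)$. Put $v_n:=R\eta_n$. Compactness gives $\|v_n\|\to0$, and then \eqref{eq.H1} gives $\|v_n\|_{H^1}\to0$. We arrive at the contradiction
\[
1=\langle(T+\mu)v_n,\eta_n\rangle=t(v_n,\eta_n)+\mu\langle v_n,\eta_n\rangle\longrightarrow0.
\]

(d)$\Rightarrow$(e). The operator $R$ is a norm limit of compact operators and hence compact. Under norm convergence of compact operators, the non-zero eigenvalues converge with their algebraic multiplicities and have no other non-zero limit points \cite[Sections~IV.3.1, IV.3.4, IV.3.5]{Kato}. This gives (e) and the last statement of the theorem.

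(e)$\Rightarrow$(a). If \eqref{M} fails, there is a transparent scale by Theorem~\ref{thm.M}. Theorem~\ref{thm.poll} with $S=\sigma(T)$ then contradicts (e).
\end{proof}

\begin{Remark}
Two parts of the picture need no admissible multiplier.
\begin{enumerate}[i)]
\item The proof of (e)$\Rightarrow$(a) is valid for every $V$.
\item If \eqref{M} holds, then by \eqref{eq.tbeta} a normalised eigenfunction $u$ of $T_\omega$ with eigenvalue $\lm$ satisfies $\int w|u|^2\le|\lm|+\frac52\|\nabla u\|^2$. Along an exhaustion, eigenfunctions with bounded eigenvalues and bounded gradients are therefore precompact, and their limit points are eigenfunctions of $T$. So a spurious eigenvalue can only arise with $\|\nabla u_n\|\to\infty$.
\end{enumerate}
\end{Remark}

For accretive potentials the equivalence of (b) and (e) has a quantitative form, which does not require a compact resolvent. We use the convention $\dist(0,\emptyset)=\infty$.

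\begin{Theorem}\label{thm.quant}
Let $\re V\ge0$, and let $\Sigma$ be the union of $\sigma_e(T)$ and the set of all spurious eigenvalues. Then, with $c_d>0$ depending only on $d$,
\[
c_d\dist(0,\Sigma)\le\sup_{B\text{ \rm admissible}}\dist\big(0,W_e(BT,B)\big)\le\dist(0,\Sigma).
\]
\end{Theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop.basic}~iii). For the lower bound let $\ell$ be a finite number with $0<\ell\le\dist(0,\Sigma)$, and put $r:=(C_0/\ell)^{1/2}$. The disc $D=\{|\lm|<\ell\}$ does not meet $\sigma_e(T)$. It contains points of the resolvent set, by Proposition~\ref{prop.basic}~ii) with $B=1$ and $w=0$. By the stability theory of semi-Fredholm operators \cite[Theorems~IV.5.17, IV.5.31]{Kato}, $\sigma(T)$ has no accumulation point in $D$. As $D$ contains no spurious eigenvalue, Theorem~\ref{thm.poll} shows that $r$ is not a transparent scale.

Take $\beta_r$ and $w_r$ from Theorem~\ref{thm.M}. By \eqref{eq.tbeta}, the function $B:=1+\beta_r/5$ is admissible with weight $w_r/5$. Let $\langle B(T-\lm)u_n,u_n\rangle\to0$, where $\|u_n\|=1$ and $u_n\wto0$. By \eqref{eq.apriori} the sequence is bounded in $H^1$, so it tends to $0$ in $L^2_\loc$. Using \eqref{eq.apriori} once more, we get $\frac65|\lm|\ge\frac152^{-d}\kappa r^{-2}$. The claim follows with $c_d:=2^{-d}\kappa/(6C_0)$.
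\end{proof}

Replacing $V$ by $V-\I s$ with $s\in\R$ gives the same estimate at every point of the imaginary axis. We have not determined the best value of $c_d$.

\section{Applications and optimality}\label{sec.appl}

We make condition \eqref{M} explicit for two classes of potentials, and then show that the range of angles cannot be enlarged.

\subsection{Application to Schr\"odinger operators on the line}

The following result contains \cite[Theorem~4.5]{BM}.

\begin{Corollary}\label{cor.line}
Let $V\in L^1_\loc(\R)$ and $F(x):=\int_0^xV$. Assume that $\re(\e^{-\I\varphi_\pm}V)$ is bounded below near $\pm\infty$ for some $\varphi_\pm\in(-\pi/2,\pi/2)$. Then each of the statements {\rm(a)--(e)} in Theorem~{\rm\ref{thm.main}} is equivalent to
\begin{equation}\label{eq.osc}
\lim_{|x|\to\infty}\ \min_{\gamma\in\C}\int_x^{x+r}|F-\gamma|^2=\infty\qquad\text{for every }r>0.
\end{equation}
If \eqref{eq.sector} holds near $\pm\infty$ with $\theta<\pi/2$, then \eqref{eq.osc} holds if and only if $\int_x^{x+r}|V|\to\infty$ as $|x|\to\infty$ for every $r>0$.
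\end{Corollary}

\begin{proof}
Remark~\ref{rem.adm} provides an admissible multiplier. An open subset of $\R$ with $\lm_1\le K$ contains an interval of length $\pi/\sqrt K$. So \eqref{M} means that $\|V\|_{H^{-1}(x,x+r)}\to\infty$ for every $r$. The square of this norm is the minimum in \eqref{eq.osc}, because the derivatives of functions in $H^1_0$ are exactly the $L^2$ functions of mean zero.

For an interval $I$ of length $r$ we always have $\|V\|_{H^{-1}(I)}\le\sqrt r\int_I|V|$. In the sectorial case, a non-negative test function which equals $1$ on $\frac12I$ gives $\|V\|_{H^{-1}(I)}\ge c_r\cos\theta\int_{\frac12I}|V|$.
\end{proof}

\begin{Example}
Let $V(x):=\I|x|^a\sin(|x|^b)$ with $a,b>0$, and fix $r>0$. If $b>1$, an integration by parts shows that $\|V\|_{H^{-1}(x,x+r)}$ is comparable to $x^{a-b+1}$ as $x\to+\infty$. If $b\le1$, Taylor expansion of the phase shows that it is comparable to $x^a(|\sin x^b|+x^{b-1})$. Hence the statements (a)--(e) hold if and only if
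\[
a>|b-1|.
\]
The values of this potential lie in no sector of opening less than $\pi$, and $|V|$ does not diverge.
\end{Example}

\subsection{Application to polynomial potentials}

Conditions like the next one are known to give a compact resolvent, see \cite{AH,HN}. The point here is that they also govern domain truncation.

\begin{Corollary}
Let $V$ be a polynomial on $\R^d$ with $\re V$ bounded below. Then the statements {\rm(a)--(e)} hold if and only if $\sum_\alpha|\partial^\alpha V(x)|\to\infty$ as $|x|\to\infty$.
\end{Corollary}

\begin{proof}
If the sum is bounded along a sequence $|x_n|\to\infty$, then $V$ is uniformly bounded on the cubes $x_n+Q_0$, and \eqref{M} fails.

Conversely, suppose that the sum diverges and that there are transparent cubes $x_n+rQ_0$ with $|x_n|\to\infty$. Let $\zeta_n$ be the associated functions on $Q_0$. The polynomials $V_n:=r^2V(x_n+r\,\cdot)$ have norms $N_n\to\infty$ in a fixed finite-dimensional space. Along a subsequence, $V_n/N_n\to P\ne0$, and $\zeta_n\to\zeta\neq0$ in $L^2(Q_0)$. Let $\eta$ be the ground state of $Q_0$. The functions $\overline P\eta\zeta_n$ are bounded in $H^1$ and may be used as test functions in \eqref{eq.tr2}. But $N_n^{-1}\int V_n\overline P\eta\zeta_n\to\int|P|^2\eta\zeta>0$, which contradicts \eqref{eq.tr2}. So \eqref{M} holds by Theorem~\ref{thm.M}.
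\end{proof}

For example, every exhaustion is spectrally exact for $-\Delta+\I x_1x_2$ in $L^2(\R^2)$, although the potential vanishes on both axes.

\subsection{Optimality of the half-plane}

One might hope that a compact resolvent always prevents pollution, at least for diverging potentials which stay away from the negative axis. This fails as soon as $\theta>\pi/2$.

\begin{Theorem}\label{thm.sharp}
Let $|\varphi|<\pi/2$ and $\pi/2<\theta<\pi$. There is an even $V\in L^\infty_\loc(\R)$ with values in $\e^{\I\varphi}\cS_\theta$ and $|V(x)|\to\infty$ such that $T$ has compact resolvent and $0\notin\sigma(T)$, but $0\in\sigma(T_{(-n,n)})$ for all large integers $n$.
\end{Theorem}

\begin{proof}
We start with a single building block. Choose a smooth real function $f_*$ which is positive on $(-\infty,0)$, equals $\e^x$ for $x\le-2$, and equals $-\sinh x$ for $x\ge-1$. For a large integer $M$, choose a real function $g$ such that $g'$ is a sawtooth function supported in $[-2,-1]$, with $|g'|\le1$ and $|g''|=M$ almost everywhere in that interval. Put
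\[
f:=f_*\exp(\I\e^{\I\varphi}g),\qquad U:=f''/f.
\]
Then $U=1$ outside $[-2,-1]$, and $U=\pm\I\e^{\I\varphi}M+O(1)$ inside. We fix $M$ so large that the values of $U$ lie in a compact subset of the interior of $\e^{\I\varphi}\cS_\theta$.

The operator $-\rd^2/\rd x^2+U:H^2(\R)\to L^2(\R)$ is Fredholm of index $0$. It is injective, because the solutions which decay at $-\infty$ are the multiples of $f$, and $f$ grows at $+\infty$. Hence it is invertible.

Let $N$ be a large integer. Put $f_n(x):=f(n(x-n))$ for $n\ge N$, and $f_{N-1}(x):=\cosh(Nx)$. We define an even function $\psi$ as follows. On $[0,N-\frac23]$ it equals $f_{N-1}$. On $[n-\frac13,n+\frac13]$, $n\ge N$, it is a non-zero multiple of $f_n$. On each remaining interval $[n+\frac13,n+\frac23]$ its logarithmic derivative $m$ passes from $f_n'/f_n$ to $f_{n+1}'/f_{n+1}=n+1$ by means of a fixed smooth cut-off function. On these intervals $m=n+O(1)$ and $m'=O(1)$.

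Let $V:=\psi''/\psi$, which equals $m'+m^2$ on the transition intervals. With constants independent of $N$ and $n\ge N$,
\begin{equation}\label{eq.model}
V(x)=\begin{cases}N^2+O(N),&|x|\le N-\frac13,\\ n^2U(n(|x|-n))+O(n),&\big||x|-n\big|\le\frac23.\end{cases}
\end{equation}
For large $N$, therefore, $V$ takes its values in $\e^{\I\varphi}\cS_\theta$ and $|V|\to\infty$. Since $\tau\psi=0$ and $\psi(\pm n)=0$, we have $0\in\sigma(T_{(-n,n)})$ for all $n\ge N$.

It remains to invert $T$. Let the index $j$ run through $0,\pm N,\pm(N+1),\dots$, and put $n_j:=\max\{|j|,N\}$. Choose real functions $\chi_j\in C_0^\infty(\R)$ with $\sum_j\chi_j^2=1$, such that $\chi_0$ is supported in $\{|x|\le N-\frac13\}$ and $\chi_j$ in $\{|x-j|\le\frac23\}$ for $j\ne0$. Their first two derivatives can be bounded independently of $j$ and $N$. Let
\[
V_0:=N^2,\qquad V_{\pm n}(x):=n^2U(n(\pm x-n)),\qquad G_j:=\Big(-\frac{\rd^2}{\rd x^2}+V_j\Big)^{-1}.
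\]
By scaling, $\|G_j\|\le Cn_j^{-2}$ and $\|\frac{\rd}{\rd x}G_j\|\le Cn_j^{-1}$. Hence $G:=\sum_j\chi_jG_j\chi_j$ is compact. It maps $L^2$ into $H^2_\loc$, and $\tau G=I+K$ with
\[
K:=\sum_j\Big(\chi_j(V-V_j)-2\chi_j'\frac{\rd}{\rd x}-\chi_j''\Big)G_j\chi_j.
\]
By \eqref{eq.model} and the bounded overlap of the supports, $\|K\|\le C/N<1$ for large $N$. Thus $G(I+K)^{-1}$ is a compact right inverse of $T$.

Finally, let $Tu=0$. If $h\in L^2$ has compact support, then so does $Gh$, and $0=\int(\tau u)\,Gh=\int u\,(I+K)h$. The functions $(I+K)h$ are dense in $L^2$, so $u=0$. Hence $T$ has a compact inverse.
\end{proof}

By Theorem~\ref{thm.main}, this potential has no admissible multiplier. So that hypothesis cannot be omitted from the theorem, and $\theta=\pi/2$ is the largest angle in \eqref{eq.sector} for which a compact resolvent guarantees spectral exactness.

\end{document}
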